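# The orthogonal units of the bifree double Burnside ring of an arbitrary finite group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boltje and Perepelitsky proved that the group of orthogonal units of the bifree double Burnside ring of a nilpotent group $G$ is $B(G)^\times\rtimes\operatorname{Out}(G)$. We remove the hypothesis on $G$. For every finite group, the orthogonal unit group is $B(G)^\times\rtimes\mathcal M(G)$, where $\mathcal M(G)$ is a group of compatible isomorphisms between the self-normalizing subgroups of $G$. We give a formula for every orthogonal unit. If $G$ is solvable, we prove that the kernel of the natural map to $\operatorname{Out}(G)$ is solvable. We also settle the question of Boltje and Perepelitsky on Frobenius groups: the answer is positive exactly when the Frobenius complement is nilpotent.

## 1. Introduction

All groups $G,H,R,\dots$ are finite. Let $B(G)$ be the Burnside ring of $G$, and let $\Phi_S$ be the mark (number of fixed points) at $S\le G$. Let $B^\Delta(G,H)\subseteq B(G\times H)$ be the Grothendieck group of bifree $(G,H)$-bisets. We write $\gamma\delta$ for the tensor product of virtual bisets and $\gamma^\circ$ for the opposite of $\gamma$. The set of *orthogonal* elements is
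$$B^\Delta_\circ(G,H)=\{\gamma\in B^\Delta(G,H):\ \gamma\gamma^\circ=[G],\ \gamma^\circ\gamma=[H]\}.$$
There is an injective ring homomorphism $\iota\colon B(G)\to B^\Delta(G,G)$ sending $[G/S]$ to $[(G\times G)/\Delta(S)]$.

### Previous results

Boltje and Perepelitsky [BP, Theorem 1.1] proved that $B^\Delta_\circ(G,H)$ is finite, and that it is non-empty if and only if $G\cong H$. For **nilpotent** $G$ they proved that
$$B^\Delta_\circ(G,G)\cong B(G)^\times\rtimes \operatorname{Out}(G).$$
In that case every orthogonal unit is *uniform*: it is a combination of transitive bisets whose stabilizers lie in the graph of a single automorphism.

For general $G$, let $\Lambda_G$ be the group of orthogonal units in which $[(G\times G)/\Delta(G)]$ occurs. They showed that $B^\Delta_\circ(G,G)=\Lambda_G\rtimes\operatorname{Out}(G)$ and that $\iota(B(G)^\times)$ is a normal subgroup, but had "no control over the factor group".

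For a Frobenius group $G$ with complement $H$, they constructed a subgroup $\iota(B(G)^\times)\rtimes j(\operatorname{Out}(H))$ of $\Lambda_G$, with $j$ injective. They asked whether it is all of $\Lambda_G$ [BP, Proposition 4.1, Remark 4.2(b)]. They verified this for $A_4$ and expected it to hold when the kernel is cyclic.

Related work treats the blocks of $B^\Delta(G,G)$ [BK], orthogonal units of the full double Burnside ring, which are determined for cyclic $p$-groups with $p$ odd [Ba], and $p$-permutation equivalences [BP2]. To my knowledge, the results of [BP] are still the best known on the structure of $B^\Delta_\circ(G,G)$.

### New results

Write $R_0\preceq R$ if there is a chain $R_0\lhd R_1\lhd\dots\lhd R_k=R$, with $k\geq0$, in which every index is prime. This holds whenever $R_0$ is normal with solvable quotient. For solvable $R$ it just means that $R_0$ is subnormal.

Let $I_G(R)$ be the set of $G$-conjugacy classes $[a]$ of embeddings (injective homomorphisms) $a\colon R\to G$. Put $C(a)=C_G(a(R))$. We write $i_S$ for the inclusion of a subgroup $S$, and $c_g$ for conjugation by $g$. For embeddings $a\colon R\to G$ and $b\colon R\to H$, put $\Delta(a,b)=\{(a(r),b(r)):r\in R\}$. These are the *twisted diagonal* subgroups of $G\times H$.

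**Definition.** A *matching* from $H$ to $G$ is a family $f$ of bijections $I_H(R)\to I_G(R)$, one for each group $R$, such that
$$f[b]=[a]\quad\Longrightarrow\quad f[b\theta]=[a\theta]$$
for every embedding $\theta\colon R_0\to R$ with $\theta(R_0)\preceq R$.

Let $\mathcal M(G,H)$ be the set of matchings. Composites and inverses of matchings are matchings, so $\mathcal M(G)=\mathcal M(G,G)$ is a group. An automorphism $\alpha$ of $G$ gives the matching $\alpha_*\colon[a]\mapsto[\alpha a]$. This splits the homomorphism $\mathcal M(G)\to\operatorname{Out}(G)$, $f\mapsto f[\mathrm{id}_G]$. Writing $K(G)$ for the kernel, we have
$$\mathcal M(G)=K(G)\rtimes\operatorname{Out}(G).$$

**Theorem A.** *Let $G$ and $H$ be arbitrary finite groups.*

**(a)** *There is a bijection $\mathcal M(G,H)\times B(H)^\times\to B^\Delta_\circ(G,H)$ sending $(f,u)$ to*
$$\frac1{|H|}\sum_{U\le S\le H}\Phi_S(u)\,|U|\,\mu(U,S)\,\big[(G\times H)/\Delta(a_S|_U,\,i_U)\big].\tag{1}$$
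*Here $a_S$ is any representative of $f[i_S]$, and $\mu$ is the Möbius function of the subgroup lattice of $H$.*

**(b)** *There are isomorphisms*
$$B^\Delta_\circ(G,G)\cong B(G)^\times\rtimes\mathcal M(G),\qquad \Lambda_G\cong B(G)^\times\rtimes K(G).$$
*The action is given by $\Phi_{a(R)}({}^fu)=\Phi_{b(R)}(u)$ whenever $f[b]=[a]$. All orthogonal units are uniform if and only if $K(G)=1$.*

**(c)** *Let $T_1,\dots,T_n$ represent the conjugacy classes of self-normalizing subgroups of $G$. Consider tuples $(\sigma;\alpha_1,\dots,\alpha_n)$, where $\sigma$ is a permutation of $\{1,\dots,n\}$ and $\alpha_i\colon T_i\to T_{\sigma(i)}$ is an isomorphism taken modulo inner automorphisms. Then $\mathcal M(G)$ is isomorphic to the group, under composition, of those tuples that satisfy:*

> $(*)$ *for all embeddings $b\colon R\to T_i$ and $b'\colon R\to T_j$ with $b(R)\preceq T_i$ and $b'(R)\preceq T_j$, the maps $b,b'$ are $G$-conjugate if and only if $\alpha_ib,\alpha_jb'$ are $G$-conjugate.*

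A nilpotent group has no proper self-normalizing subgroup, so Theorem A contains the structure theorem of [BP]. As in that theorem, $B(G)^\times$ enters as an ingredient; see [Y2] and [Bo] for descriptions of it.

The next three theorems concern the new factor $K(G)$.

**Theorem B.**

**(a)** *If $G$ is solvable, then $K(G)$ and $\Lambda_G$ are solvable. Hence $B^\Delta_\circ(G,G)$ and $\operatorname{Out}(G)$ have the same non-abelian composition factors. Moreover, every prime divisor of $|K(G)|$ divides $3\prod_{p}p(p-1)$, where $p$ runs over the prime divisors of $|G|$.*

**(b)** *If $G$ is not solvable and $E$ is abelian, then $\operatorname{Aut}(E)$ embeds in $K(G\times E)$. In particular, every finite group embeds in $\Lambda_{G\times E}$ for a suitable $E$.*

**Theorem C.** *Let $G$ be a Frobenius group with complement $H$.*

**(a)** *$\mathcal M(H)$ embeds in $K(G)$. If $H$ is solvable, then $K(G)\cong\mathcal M(H)$.*

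**(b)** *The equality $\Lambda_G=\iota(B(G)^\times)\rtimes j(\operatorname{Out}(H))$ holds if and only if $H$ is nilpotent. In particular, it holds when the kernel is cyclic, and it fails for a group of order $300$.*

**Theorem D.** *Let $Z$ be cyclic of order $|G|$. Then $G$ is nilpotent if and only if every orthogonal unit of $B^\Delta(G\times Z,G\times Z)$ is uniform.*

In Section 7 we compute $\mathcal M(G)$ for the simple groups $\mathrm{SL}_2(2^r)$. The standard facts of finite group theory that we use can be found in [Hu].

## 2. Matchings

To verify the condition defining a matching, it suffices to treat isomorphisms $\theta$ and inclusions of normal subgroups of prime index. Compatibility with isomorphisms lets us replace any embedding by the inclusion of its image.

We say that $f\in\mathcal M(G)$ *fixes* $S\le G$ if $f[i_S]=[i_S]$. It then fixes all conjugates of $S$ and all $S_0\preceq S$. A matching that fixes every subgroup is the identity. The group $K(G)$ consists of the matchings that fix $G$.

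**Lemma 2.1.** *Let $f\in\mathcal M(G,H)$, let $S\preceq T\le H$, and suppose $f[i_S]=[a]$. Then some representative of $f[i_T]$ extends $a$. These representatives form a single orbit under conjugation by $C(a)$.*

*Proof.* Any representative of $f[i_T]$ restricts to a conjugate of $a$, so one of its conjugates extends $a$. If $a'$ extends $a$, then $c_ga'$ extends $a$ if and only if $g\in C(a)$. ∎

**Lemma 2.2.** *If $f\in\mathcal M(G,H)$ and $f[b]=[a]$, then $|C(a)|=|C(b)|$.*

*Proof.* We may assume $b=i_S$. Let $D$ be a Sylow subgroup of $C_H(S)$. Then $S\preceq SD$, so $a$ extends to an embedding of $SD$. This embedding maps $D$ into $C(a)$. Hence $|C(b)|$ divides $|C(a)|$. Now apply the same argument to $f^{-1}$. ∎

**Proof of Theorem A(c).** A subgroup of $G$ is self-normalizing if and only if it is maximal for $\preceq$. Let $f\in\mathcal M(G)$ and $f[i_S]=[a]$. By Lemma 2.1, applied to $f$ and to $f^{-1}$, the subgroup $S$ is $\preceq$-maximal if and only if $a(S)$ is.

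So $f[i_{T_i}]$ is represented by an isomorphism $\alpha_i\colon T_i\to T_{\sigma(i)}$. It is unique up to inner automorphisms, since $T_{\sigma(i)}$ is self-normalizing. The assignment $f\mapsto(\sigma;\alpha_1,\dots,\alpha_n)$ respects composition and identities. In particular, $\sigma$ is a permutation.

Every class in $I_G(R)$ has a representative $b$ with $b(R)\preceq T_i$ for some $i$, and then
$$f[b]=[\alpha_ib].\tag{2}$$
Thus the tuple determines $f$ and satisfies $(*)$.

Conversely, $(*)$ says that (2) gives a well-defined injective self-map of each finite set $I_G(R)$. These maps are therefore bijective. They form a matching because $\preceq$ is transitive. ∎

## 3. Proof of Theorem A(a) and (b)

For $\gamma\in B^\Delta(G,H)$ write $\gamma(a,b)=\Phi_{\Delta(a,b)}(\gamma)$. This depends only on $[a]$ and $[b]$. We use the following known facts.

**(B1)** An element of $B(\Gamma)$ is determined by its marks. Let $\mathcal F$ be a set of subgroups of $\Gamma$ closed under conjugation and taking subgroups. An element lies in the span of the $[\Gamma/L]$ with $L\in\mathcal F$ if and only if its marks vanish outside $\mathcal F$. Both statements follow from triangularity of the table of marks.

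**(B2)** (Dress's congruences; see [tD, §1.3].) A conjugation-invariant integer-valued function $\xi$ on the subgroups of $\Gamma$ is the mark function of an element of $B(\Gamma)$ if and only if, for all $L\le\Gamma$,
$$\sum_{xL\in N_\Gamma(L)/L}\xi(\langle x\rangle L)\equiv0\pmod{|N_\Gamma(L):L|}.$$

**(B3)** [BP, Lemma 2.2] The integer $\gamma(a,b)$ is divisible by $|C(a)|$ and by $|C(b)|$. Also $\gamma^\circ(b,a)=\gamma(a,b)$.

**(B4)** (Boltje and Danz [BD, Theorem 2.5]; see [BP, Theorem 2.5].) For $\gamma\in B^\Delta(G,H)$ and $\delta\in B^\Delta(H,H')$,
$$(\gamma\delta)(a,c)=\sum_{[b]\in I_H(R)}\frac{\gamma(a,b)\,\delta(b,c)}{|C(b)|}.$$

**(B5)** [BP, Lemma 2.4] For $u\in B(H)$ we have $\iota(u)(b,b)=\Phi_{b(R)}(u)\,|C(b)|$. If $[b']\ne[b]$, then $\iota(u)(b',b)=0$ by (B1). The case $u=1$ gives the marks of $[H]$.

### From orthogonal elements to matchings

Let $\gamma\in B^\Delta_\circ(G,H)$. We begin with the argument of [BP, Lemma 3.1]. Evaluating $\gamma\gamma^\circ=[G]$ at $(a,a)$ gives
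$$1=\sum_{[b]\in I_H(R)}\frac{|\gamma(a,b)|}{|C(a)|}\cdot\frac{|\gamma(a,b)|}{|C(b)|}.$$
All the factors are non-negative integers. So exactly one term is non-zero, and both its factors are $1$. The same reasoning applies to $\gamma^\circ$. Hence there are bijections $f^\gamma\colon I_H(R)\to I_G(R)$ with
$$\gamma(a,b)=\begin{cases}\pm|C(a)|=\pm|C(b)|&\text{if } f^\gamma[b]=[a],\\ 0&\text{otherwise.}\end{cases}\tag{3}$$

**Lemma 3.1.** *$f^\gamma$ is a matching.*

*Proof.* For an isomorphism $\theta$ we have $\Delta(a\theta,b\theta)=\Delta(a,b)$, which gives compatibility with isomorphisms.

Let $R_0\lhd R$ have prime index $p$. Let $a\colon R\to G$ and $b\colon R\to H$ be embeddings, with restrictions $a_0,b_0$ to $R_0$. We claim that every $\delta\in B^\Delta(G,H)$ satisfies
$$\frac{\delta(a_0,b_0)}{|C(a_0)|}\equiv\sum_{\substack{[a']\in I_G(R)\\ [a'|_{R_0}]=[a_0]}}\frac{\delta(a',b)}{|C(a')|}\pmod p.\tag{4}$$

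By linearity we may assume that $\delta$ is the class of a bifree biset $X$, viewed as a left $G\times H$-set. Let $R$ act on $Y=G\backslash X$ through $b$.

If $Gx\in Y^R$, there is a unique map $a'\colon R\to G$ with $(a'(r),b(r))x=x$ for all $r$. By bifreeness it is an embedding. Replacing $x$ by $gx$ replaces $a'$ by $c_ga'$. Call $[a']$ the *$R$-type* of $Gx$. An orbit of $R$-type $[a']$ contains exactly $|C(a')|$ points fixed by $\Delta(a',b)$, and all other orbits contain none. So $\delta(a',b)/|C(a')|$ is the number of points of $Y^R$ of $R$-type $[a']$.

Likewise, the left side of (4) is the size of the set $Y_0$ of points of $Y^{R_0}$ of $R_0$-type $[a_0]$. This set is the image in $Y$ of $X^{\Delta(a_0,b_0)}$. It is $R$-invariant, because $\Delta(a,b)$ normalizes $\Delta(a_0,b_0)$. The right side of (4) is $|Y_0^R|$. Since $R/R_0$ has order $p$, the claim follows.

Now take $\delta=\gamma$ and suppose $f^\gamma[b]=[a]$. By (3), the right side of (4) is $\pm1$. Therefore $\gamma(a_0,b_0)\neq0$, that is, $f^\gamma[b_0]=[a_0]$. ∎

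### From matchings to orthogonal elements

**Lemma 3.2.** *For each $f\in\mathcal M(G,H)$ there is a unique $\gamma_f\in B^\Delta(G,H)$ such that $\gamma_f(a,b)=|C(a)|$ if $f[b]=[a]$, and $\gamma_f(a,b)=0$ otherwise.*

*Proof.* For $L\le G\times H$, put $\xi(L)=|C(a)|$ if $L=\Delta(a,b)$ with $f[b]=[a]$, and put $\xi(L)=0$ otherwise. The subgroup $\Delta(a,b)$ determines the pair $(a,b)$ up to an isomorphism of the source, so $\xi$ is well defined. It is conjugation-invariant. By (B1), it suffices to verify the congruences (B2). Fix $L$ and put $N=N_{G\times H}(L)$.

For $x\in N$ we have $L\preceq\langle x\rangle L$. Since $f$ is a matching, $\xi(\langle x\rangle L)\ne0$ implies $\xi(L)\ne0$. So the congruence holds trivially if $\xi(L)=0$.

Suppose now that $L=\Delta(a,i_S)$ with $f[i_S]=[a]$. The second projection maps $N$ into $N_H(S)$, with kernel $C(a)\times1$. Fix $h\in N_H(S)$ and put $T=\langle h\rangle S$. Let $E_h$ be the set of representatives of $f[i_T]$ that extend $a$. By Lemma 2.1, $E_h$ is a single $C(a)$-orbit. The stabilizer of $a'\in E_h$ is $C(a')$.

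If $a'\in E_h$ and $g=a'(h)$, then $(g,h)\in N$ and $\langle(g,h)\rangle L=\Delta(a',i_T)$. In particular, $N\to N_H(S)$ is onto, so $|N|=|C(a)|\,|N_H(S)|$.

Conversely, suppose $(g,h)\in N$ and $\xi(\langle(g,h)\rangle L)\ne0$. Then $\langle(g,h)\rangle L$ is twisted diagonal with second projection $T$. It equals $\Delta(a',i_T)$ for some $a'\in E_h$ with $a'(h)=g$.

An element $a'\in E_h$ is determined by $a'(h)$. Therefore
$$\sum_{g:\,(g,h)\in N}\xi(\langle(g,h)\rangle L)=\sum_{a'\in E_h}|C(a')|=|C(a)|.$$
Summing over $h\in N_H(S)$ gives $\sum_{x\in N}\xi(\langle x\rangle L)=|N|$. Hence the sum in (B2) is exactly $|N:L|$. ∎

### End of the proof

By (B3)–(B5) and Lemma 2.2,
$$\gamma_f\gamma_{f'}=\gamma_{ff'},\qquad\gamma_{\rm id}=[G],\qquad\gamma_f^\circ=\gamma_{f^{-1}}.\tag{5}$$
So $\gamma_f$ is orthogonal. If $u\in B(H)^\times$, then all marks of $u$ are $\pm1$, so $u^2=1$. Since $\iota(u)^\circ=\iota(u)$, the element $\iota(u)$ is orthogonal too. By (B4),
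$$(\gamma_f\,\iota(u))(a,b)=\begin{cases}\Phi_{b(R)}(u)\,|C(a)|&\text{if }f[b]=[a],\\0&\text{otherwise.}\end{cases}\tag{6}$$
Thus $(f,u)\mapsto\gamma_f\,\iota(u)$ is an injective map into $B^\Delta_\circ(G,H)$.

For surjectivity, let $\gamma$ be orthogonal, and put $f=f^\gamma$ and $\delta=\gamma_f^\circ\gamma$. By (3) and (B4), $\delta(b',b)$ equals $\pm|C(b)|$ if $[b']=[b]$, and $0$ otherwise. By (B1), $\delta=\iota(u)$ for some $u\in B(H)$. By (B5), all marks of $u$ are $\pm1$. So $u$ is a unit and $\gamma=\gamma_f\,\iota(u)$.

Next we show that $\gamma_f\,\iota(u)$ equals (1). That formula is modelled on the idempotent formula of Gluck and Yoshida [Gl, Y1]. The mark of $[(G\times H)/\Delta(a_S|_U,i_U)]$ at $\Delta(a,b)$ is
$$\frac{|C(a)|}{|U|}\cdot\#\{h\in H:\ {}^hb(R)\le U,\ [a_Sc_hb]=[a]\}.$$
So the mark of (1) at $\Delta(a,b)$ is
$$\frac{|C(a)|}{|H|}\sum_{h\in H}\ \sum_{\substack{S\ge{}^hb(R)\\ [a_Sc_hb]=[a]}}\Phi_S(u)\sum_{{}^hb(R)\le U\le S}\mu(U,S).$$
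The innermost sum is $1$ if $S={}^hb(R)$, and $0$ otherwise. For $S={}^hb(R)$ we have $[a_Sc_hb]=f[b]$. So the mark agrees with (6), which proves (a).

Now let $G=H$. Formula (B4) gives $\gamma_f\,\iota(u)\,\gamma_f^{-1}=\iota({}^fu)$, with ${}^fu$ as in the statement. Together with (a) and (5), this gives the first isomorphism in (b). The element $\gamma_f\,\iota(u)$ lies in $\Lambda_G$ exactly when its mark at $\Delta(G)$ is non-zero, that is, when $f\in K(G)$. This gives the second isomorphism. Finally, by [BP, Lemma 3.4], all orthogonal units are uniform if and only if $\Lambda_G=\iota(B(G)^\times)$. ∎

## 4. Proof of Theorem B

We use the following standard fact here and in Section 5.

**(F)** Let $S_0\trianglelefteq S$. The automorphisms of $S$ that are trivial on both $S_0$ and $S/S_0$ form an abelian group isomorphic to $Z^1(S/S_0,Z(S_0))$. Conjugations by elements of $Z(S_0)$ correspond to the coboundaries. If $C_S(S_0)\le S_0$, then every automorphism trivial on $S_0$ is trivial on $S/S_0$.

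### Part (a)

Let $G$ be solvable. Let $\mathfrak X$ be the class of solvable groups whose orders involve only the primes allowed in Theorem B(a). This class is closed under subgroups, quotients and extensions. It contains:

- all sections of $G$;
- the groups $Z^1(S/S_0,Z(S_0))$ for $S_0\trianglelefteq S\le G$;
- the automorphism group of each section of $G$ that is a cyclic $p$-group or a generalized quaternion $2$-group.

For the last item, recall that $\operatorname{Aut}(Q_8)\cong S_4$, and that the automorphism groups of the larger generalized quaternion groups are $2$-groups.

Let $\Pi$ be the smallest normal subgroup of $K(G)$ with quotient in $\mathfrak X$. Since $\mathfrak X$ is closed under extensions, every homomorphism from $\Pi$ to a group in $\mathfrak X$ is trivial. Call $S\le G$ *fixed* if every $f\in\Pi$ fixes $S$. We will show that all subgroups are fixed, using the following principle.

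> **(P)** Let $S\le G$, and let $A\le\operatorname{Aut}(S)$ belong to $\mathfrak X$. Suppose that for every $f\in\Pi$ there is $\alpha\in A$ with $f[i_S]=[i_S\alpha]$. Then $S$ is fixed.

Indeed, matchings commute with the right action of $A$ on $I_G(S)$. So $\Pi$ acts on the orbit $[i_S]A$ by automorphisms of this transitive $A$-set. The group of all such automorphisms is a section of $A$. Hence $\Pi$ acts trivially.

**Step 1.** *For each prime $p$ there is a fixed $p$-subgroup $Q$ that contains all $p$-elements of $C_G(Q)$.*

Write the Fitting subgroup as $F(G)=O_p(G)\times V$. Call a $p$-subgroup $Q$ *good* if $Q\times C_V(Q)$ is fixed and $Q$ contains every $p$-element of $G$ that centralizes $Q\times C_V(Q)$. The subgroup $O_p(G)$ is good, because $F(G)\preceq G$ and $C_G(F(G))\le F(G)$.

Let $Q$ be good of maximal order, and put $W=C_V(Q)$. Then $Q$ is fixed, since $Q\preceq Q\times W$. Suppose that $C_G(Q)\setminus Q$ contains a $p$-element. Every such element normalizes $W$ and, as $Q$ is good, does not centralize $W$. Choose such an element $x$ for which $W_1=C_W(x)$ has maximal order.

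Put $S_0=Q\times W_1$. Let $D$ be a Sylow $p$-subgroup of $C_G(S_0)$ containing $x$, and put
$$S=S_0D=QD\times W_1.$$
By the choice of $x$, we have $C_W(y)=W_1$ for all $y\in D\setminus Q$. In particular, $C_V(QD)=W_1$.

Since $W$ is nilpotent and $W_1<W$, the group $N_W(W_1)/W_1$ is non-trivial. By coprime action, $D/(D\cap Q)$ acts on it fixed-point-freely. Therefore $S/S_0\cong D/(D\cap Q)$ is cyclic or generalized quaternion. By (F), the group $A$ of automorphisms of $S$ that are trivial on $S_0$ belongs to $\mathfrak X$.

The subgroup $S_0$ is fixed, since it lies in the fixed nilpotent group $Q\times W$. Let $f\in\Pi$. By Lemma 2.1, $f[i_S]=[a]$ for some $a$ that is the identity on $S_0$. Then $a(D)$ is a Sylow $p$-subgroup of $C_G(S_0)$. After conjugating $a$ by an element of $C_G(S_0)$, we have $a(D)=D$, and so $a\in A$. By (P), $S$ is fixed.

A $p$-element centralizing $S$ lies in $C_G(S_0)$ and centralizes its Sylow subgroup $D$, so it lies in $D$. Thus $QD$ is good. This contradicts the maximality of $Q$.

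**Step 2.** *Every $p$-subgroup of $G$ is fixed.*

Choose $Q$ of maximal order with the properties stated in Step 1. Let $T$ be a Sylow $p$-subgroup of $N_G(Q)$. For $f\in\Pi$, write $f[i_T]=[a]$ with $a$ the identity on $Q$.

For $t\in T$, the elements $a(t)$ and $t$ act on $Q$ in the same way. So $a(T)$ is a Sylow $p$-subgroup of $C_G(Q)T$. After conjugating $a$ by an element of $C_G(Q)$, we have $a(T)=T$. Since $C_T(Q)\le Q$, (F) and (P) show that $T$ is fixed.

All $p$-elements of $C_G(T)$ lie in $Q\le T$. By maximality, $T=Q$. Hence $Q$ is a Sylow $p$-subgroup of $G$, and the assertion follows.

**Step 3.** *Every subgroup $S\le G$ is fixed.*

We use induction on $|S|$, and may assume $S\neq1$. Choose $S_0\lhd S$ of prime index $p$. By induction, $S_0$ is fixed. Let $T/S_0$ be a Sylow $p$-subgroup of $N_G(S_0)/S_0$ containing $S/S_0$. Then $S_0\preceq S\preceq T$, so it suffices to show that $T$ is fixed.

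Let $A$ be the group of automorphisms of $T$ whose restriction to $O_q(T)$ is induced by an element of $N_G(O_q(T))$, for every prime $q$. The image of $A$ in $\operatorname{Aut}(F(T))$ embeds in a product of sections of $G$. The kernel lies in $\mathfrak X$ by (F), because $C_T(F(T))\le F(T)$. So $A\in\mathfrak X$.

For $f\in\Pi$, write $f[i_T]=[a]$ with $a$ the identity on $S_0$. Then $a(T)/S_0$ is a Sylow $p$-subgroup of $N_G(S_0)/S_0$, so $a(T)$ is conjugate to $T$. Thus $f[i_T]=[i_T\alpha]$ for some $\alpha\in\operatorname{Aut}(T)$. Each $O_q(T)\preceq T$ is fixed by Step 2, so $\alpha\in A$. By (P), $T$ is fixed.

We conclude that $\Pi=1$, so $K(G)\in\mathfrak X$. Since $B(G)^\times$ is abelian, the remaining assertions follow from Theorem A(b). ∎

### Part (b)

Let $\alpha\in\operatorname{Aut}(E)$. Define $f_\alpha$ on $I_{G\times E}(R)$ to be $(\mathrm{id}\times\alpha)_*$ if $R$ is solvable, and the identity otherwise. If $R_0\preceq R$, then $R_0$ is solvable if and only if $R$ is. So $f_\alpha$ is a matching. (This separation of cases reflects the block decomposition of [BK].)

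The matching $f_\alpha$ fixes the non-solvable group $G\times E$. It fixes the central subgroup $E$ only if $\alpha=1$. Hence $\alpha\mapsto f_\alpha$ embeds $\operatorname{Aut}(E)$ in $K(G\times E)$. Finally, every finite group acts faithfully on some elementary abelian group. ∎

## 5. Frobenius groups

We use the following facts [Hu, §V.8]. A Frobenius kernel is a nilpotent normal Hall subgroup, and it contains the centralizer of each of its non-trivial elements. The Sylow subgroups of a Frobenius complement are cyclic or generalized quaternion. A Frobenius complement of even order has a unique involution.

### Gluing

**Lemma 5.1.** *Let $X\le G$. Let $\mathcal C$ be an isomorphism-closed class of groups such that $I_X(R)\to I_G(R)$ is bijective for all $R\in\mathcal C$. Let $f\in\mathcal M(X)$ satisfy:*

> $(\partial)$ *if $S_0\lhd S\le G$ has prime index, exactly one of $S_0,S$ belongs to $\mathcal C$, and that one is contained in $X$, then $f$ fixes $S_0$.*

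*Define $\hat f$ on $I_G(R)$ to be $f$ if $R\in\mathcal C$, and the identity otherwise. Then $\hat f\in\mathcal M(G)$. If $X<G$, then $\hat f\in K(G)$.*

*Proof.* Compatibility with isomorphisms is clear. Consider restriction from $S\le G$ to a normal subgroup $S_0$ of prime index. Compatibility is clear if both or neither belong to $\mathcal C$.

Otherwise, conjugate so that the one in $\mathcal C$ is contained in $X$. By $(\partial)$, both $\hat f[i_{S_0}]$ and the restriction of $\hat f[i_S]$ equal $[i_{S_0}]$.

If $X<G$, then $I_X(G)$ is empty. So $G\notin\mathcal C$, and $\hat f$ fixes $G$. ∎

The bijectivity hypothesis holds in the following two situations. In both, $X\in\mathcal C$.

**(I)** $G=N\rtimes X$ with $N$ a solvable normal Hall subgroup, and $\mathcal C$ is the class of groups of order prime to $|N|$. Surjectivity follows from the Schur–Zassenhaus theorem. Injectivity follows by projecting onto $X$. In $(\partial)$ we must have $S_0\le X$ and $S\cap N\ne1$. Moreover $[S_0,S\cap N]\le S_0\cap N=1$.

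**(II)** $X=N_G(P)$ for a Sylow $p$-subgroup $P$ of $G$, and $\mathcal C$ is the class of groups having a normal subgroup of order $|P|$. Surjectivity follows from Sylow's theorem. If $a$ and $c_ga$ both map $R\in\mathcal C$ into $X$, then both map that normal subgroup onto $P$, so $g\in X$. This gives injectivity. For $S_0\lhd S\le G$, the condition $S_0\in\mathcal C$ implies $S\in\mathcal C$. So in $(\partial)$ we must have $P\le S\le X$ and $P\not\le S_0$, and hence $|S:S_0|=p$.

### Proof of Theorem C(a)

**Lemma 5.2.** *Let $G$ be a Frobenius group with kernel $N$. Let $S\le G$ with $M=S\cap N\ne1$. If an embedding $a\colon S\to G$ is the identity on $M$, then $[a]=[i_S]$.*

*Proof.* Write $S=M\rtimes Y$ and put $C=C_G(M)\le N$. For $y\in Y$ we have $a(y)y^{-1}\in C$. So $Y$ and $a(Y)$ are complements to the normal Hall subgroup $C$ of $CY$. After conjugating $a$ by an element of $C$, we have $a(Y)=Y$, and $a$ is still the identity on $M$. Now $a(y)y^{-1}\in Y\cap C=1$ for all $y\in Y$. ∎

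Let $G=N\rtimes H$ be a Frobenius group. Apply Lemma 5.1 in situation (I) with $X=H$. In $(\partial)$, the subgroup $S_0\le H$ centralizes a non-trivial subgroup of $N$, so $S_0=1$. Thus $(\partial)$ always holds, and $f\mapsto\hat f$ is an injective homomorphism $\mathcal M(H)\to K(G)$.

Assume that $H$ is solvable, and let $f'\in K(G)$. On the groups $R$ of order prime to $|N|$, it defines a matching $f\in\mathcal M(H)$. To prove $f'=\hat f$, we must show that $f'$ fixes every $S\le G$ with $M=S\cap N\ne1$.

Since $M\preceq N\preceq G$, the matching $f'$ fixes $M$. Since $M\preceq S$, Lemma 2.1 gives a representative of $f'[i_S]$ that is the identity on $M$. By Lemma 5.2, $f'$ fixes $S$. ∎

### Non-nilpotent complements

**Lemma 5.3.** *Let $X$ be a subgroup of a Frobenius complement. Let $X_0\trianglelefteq X$, with $X/X_0$ cyclic of even order and $C_X(X_0)\le X_0$. Then $X$ has a non-inner automorphism that is trivial on $X_0$.*

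*Proof.* An inner automorphism that is trivial on $X_0$ is induced by an element of $Z(X_0)$. By (F), it therefore suffices to show that $H^1(X/X_0,Z(X_0))\neq0$.

Let $A$ be the Sylow $2$-subgroup of $Z(X_0)$. It is a direct summand of the module $Z(X_0)$. The unique involution of $X$ is central, so it lies in $A$. Thus $A$ is non-trivial and cyclic.

Let $x$ generate $X$ modulo $X_0$. As $\operatorname{Aut}(A)$ is a $2$-group, $x$ acts on $A$ as its $2$-part does. That $2$-part and $A$ generate a cyclic or generalized quaternion group. So $x$ centralizes or inverts $A$.

In the first case, $H^1(X/X_0,A)=\operatorname{Hom}(X/X_0,A)\ne0$. In the second case, the norm map on $A$ is trivial because $|X/X_0|$ is even. Hence $H^1(X/X_0,A)\cong A/A^2\neq0$. ∎

**Proposition 5.4.** *If $H$ is a non-nilpotent Frobenius complement, then $K(H)\ne1$.*

*Proof.* We apply Lemma 5.1 to the group $H$, in situation (I) or (II). It suffices to find a proper subgroup $X$ as there, and a non-inner automorphism $\alpha$ of $X$ that is trivial on every $S_0$ occurring in $(\partial)$. Then $\widehat{\alpha_*}$ lies in $K(H)$ and does not fix $X$.

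*Case 1: some cyclic Sylow $p$-subgroup $P$ is not normal.*

Use (II), and write $X=N_H(P)=P\rtimes Y$. In $(\partial)$ we have $S=P(S\cap Y)$, and $S_0$ is normal of index $p$. So $S_0=P^p(S\cap Y)$. As $\operatorname{Aut}(P)$ is abelian, every automorphism of $P$ extends to $X$ by the identity on $Y$.

- Suppose $|P|>p$. Let $\alpha$ be this extension of $x\mapsto x^{1+|P|/p}$. It is trivial on $P^pY$. It is not inner, since it has order $p$ on $P$, whereas $X/C_X(P)$ is a $p'$-group.
- Suppose $|P|=p$ and some automorphism of $P$ is not induced by $X$. Let $\alpha$ be its extension. It is non-inner and trivial on $Y\ge S_0$.
- Suppose $|P|=p$ and $X/C_X(P)\cong\operatorname{Aut}(P)$. Then $p$ is odd, since a subgroup of order $2$ is normal in $H$. So Lemma 5.3 applies with $X_0=C_X(P)$, and provides $\alpha$. We have $S_0\le X_0$ because $[S_0,P]\le S_0\cap P=1$.

*Case 2: all cyclic Sylow subgroups are normal.*

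Then $H=O\rtimes P$, where $O$ is cyclic of odd order and $P$ is a Sylow $2$-subgroup. Since $H$ is not nilpotent, $P$ is not normal. So $P$ is generalized quaternion, and it acts non-trivially on some Sylow subgroup $Q$ of $O$.

Write $O=Q\times O_1$ and put $X=O_1P$. Then $H=Q\rtimes X$, and we use (I).

The group $P/C_P(Q)$ is a non-trivial cyclic quotient of $P$, so it has order $2$. Thus $X_0=C_X(Q)=O_1C_P(Q)$ has index $2$ in $X$, and the elements of $X\setminus X_0$ invert $Q$. In $(\partial)$, the group $S_0\le X$ centralizes a non-trivial subgroup of $Q$. Hence $S_0\le X_0$.

To obtain $\alpha$ from Lemma 5.3, it remains to check that $C_X(X_0)\le X_0$. Otherwise $C_X(X_0)\setminus X_0$ contains a $2$-element $x$, and after conjugation we may assume $x\in P$. Then $P=\langle x\rangle C_P(Q)$ and $x$ centralizes $C_P(Q)$. So $x\in Z(P)\le[P,P]\le X_0$, a contradiction. ∎

### Proof of Theorem C(b)

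By Theorem A(b), the subgroup $\iota(B(G)^\times)\rtimes j(\operatorname{Out}(H))$ has index $|K(G)|/|\operatorname{Out}(H)|$ in $\Lambda_G$. By Theorem C(a), this index is at least $|K(H)|$, with equality if $H$ is solvable.

If $H$ is nilpotent, then $K(H)=1$ by Theorem A(c), so the index is $1$. Otherwise the index exceeds $1$, by Proposition 5.4.

If the kernel $N$ is cyclic, then $H$ embeds in $\operatorname{Aut}(N)$ and is abelian. So equality holds in that case.

Finally, $\mathrm{SL}_2(5)$ contains the non-nilpotent group $H=C_3\rtimes C_4$. It acts fixed-point-freely on $\mathbb F_5^2$, because an element of $\mathrm{SL}_2(5)$ with eigenvalue $1$ has order $1$ or $5$. So equality fails for the Frobenius group $\mathbb F_5^2\rtimes H$ of order $300$. ∎

**Remark.** For $G=A_4$, Theorem C(a) gives $K(G)\cong\operatorname{Out}(C_3)\cong C_2$, in agreement with [BP, Proposition 4.3]. For the Frobenius group $G=\mathbb F_5^2\rtimes Q_8$ it gives $K(G)\cong S_3$. So the factor $3$ in Theorem B(a) cannot be omitted.

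## 6. Proof of Theorem D

By Theorem A(b), we must show that $K(G\times Z)=1$ if and only if $G$ is nilpotent. If $G$ is nilpotent, then $K(G\times Z)=1$ by Theorem A(c). If $G$ is not solvable, then $\operatorname{Aut}(Z)\ne1$, so $K(G\times Z)\ne1$ by Theorem B(b).

Assume that $G$ is solvable but not nilpotent. We adapt the determinant construction that Blessenohl and Gaschütz used for normal Fitting classes [BG].

Let $\bar G$ be a non-nilpotent quotient of $G$ of least order. It has trivial Frattini subgroup and a unique minimal normal subgroup $V$. Hence $\bar G=V\rtimes X$, where $X\neq1$ is nilpotent and acts faithfully and irreducibly on the elementary abelian group $V$. Let $k$ be the finite field $\operatorname{End}_X(V)$. Identify the cyclic group $\{t\in k^\times:t^{|G|}=1\}$ with a subgroup of $Z$.

For $S\le G$, let $\bar S$ be its image in $\bar G$, and let $V_S$ be the $k$-span of $\bar S\cap V$. Define a homomorphism
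$$\nu_S\colon S\to Z,\qquad \nu_S(x)=\det\nolimits_k(x\mid V/V_S).$$
These homomorphisms are compatible with $G$-conjugation, and $\nu_G=1$. If $S_0\trianglelefteq S$, then $[\bar S_0,\bar S\cap V]\le\bar S_0\cap V$. So $S_0$ acts trivially on $V_S/V_{S_0}$, and hence $\nu_S|_{S_0}=\nu_{S_0}$.

For an embedding $a=(a_1,a_2)\colon R\to G\times Z$, put
$$a^*=\big(a_1,\ a_2\cdot(\nu_{a_1(R)}\circ a_1)\big).$$
This homomorphism is injective, since it agrees with $a$ on $\ker a_1$. By the properties just established, $f\colon[a]\mapsto[a^*]$ is a matching. Its inverse is obtained by using the $\nu_S^{-1}$. Since $\nu_G=1$, we have $f\in K(G\times Z)$.

Choose $z\in G$ with $1\ne\bar z\in Z(X)$. It acts on $V$ as a scalar $\zeta\neq1$ of $k$. Let $S_1=\langle z\rangle$, and let $S_2$ be the preimage in $G$ of $kv\rtimes\langle\bar z\rangle$ for some $0\ne v\in V$. Then $V_{S_1}=0$ and $V_{S_2}=kv$, so $\nu_{S_1}(z)=\zeta\,\nu_{S_2}(z)$.

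Hence $\nu_S\neq1$ for some $S$. Conjugation in $G\times Z$ does not change the second coordinate, so $f$ does not fix $S\times1$. Thus $f\ne1$. ∎

## 7. A family of simple groups

Put $U_m=(\mathbb Z/m)^\times/\{\pm1\}$.

**Proposition 7.1.** *Let $G=\mathrm{SL}_2(q)$ with $q=2^r$ and $r\ge2$. Then*
$$B^\Delta_\circ(G,G)\cong B(G)^\times\rtimes\Big(C_r\times U_{q-1}\times U_{q+1}\times\prod_{s\mid r}C_s\Big).$$

*Proof.* Let $X$ run through the following subgroups of $G$. The class $\mathcal C_X$ consists of the groups isomorphic to those in the middle column.

| $X$ | $\mathcal C_X$ | $\operatorname{Out}(X)$ |
|---|---|---|
| the Borel subgroup $\mathbb F_q\rtimes\mathbb F_q^\times$ | subgroups of $X$ of even order | $C_r$ |
| dihedral of order $2(q\pm1)$ | subgroups of $X$ of order $>2$ | $U_{q\pm1}$ |
| $\mathrm{SL}_2(2^s)$ with $s\mid r$, $s\geq2$ | $X$ itself | $C_s$ |

The classes $\mathcal C_X$ are pairwise disjoint. We use Dickson's description of the subgroups of $G$ (see [Hu, §II.8]):

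- Every non-trivial subgroup of $G$ is conjugate, for some $X$, to a subgroup of $X$ belonging to $\mathcal C_X$.
- The groups in the last row are self-normalizing.
- The groups $X$ in the first two rows are solvable Frobenius groups. The kernel $N_X$ has normalizer $X$ and meets its other $G$-conjugates trivially.

In the first two rows, the subgroups of $X$ in $\mathcal C_X$ are exactly those meeting $N_X$ non-trivially. It follows, in all three rows, that $I_X(R)\to I_G(R)$ is bijective for $R\in\mathcal C_X$.

If $S\in\mathcal C_X$ and $1\ne S_0\lhd S$ has prime index, then $S_0\in\mathcal C_X$. Indeed, in the last row there is no such $S_0$. In the other rows, take $S\le X$; a normal subgroup of $S$ meeting $N_X$ trivially centralizes $S\cap N_X$, and so is trivial. Hence only $S_0=1$ occurs in $(\partial)$. Lemma 5.1 now gives an injective homomorphism $\prod_X\operatorname{Out}(X)\to\mathcal M(G)$.

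For surjectivity, let $f\in\mathcal M(G)$. Since $I_G(X)=\operatorname{Out}(X)$, we may multiply $f$ by an element of the image and assume that $f$ fixes every $X$. Let $X$ be in one of the first two rows, and let $S\le X$ with $M=S\cap N_X\ne1$. Then $f$ fixes $M\preceq X$. By Lemma 2.1, $f[i_S]=[a]$ with $a$ the identity on $M$. Now $a(S)\le N_G(M)\le X$, so $f$ fixes $S$ by Lemma 5.2.

Thus $f=1$ and $\mathcal M(G)\cong\prod_X\operatorname{Out}(X)$. Apply Theorem A(b). ∎

For $r=2$ we have $G\cong A_5$. Isomorphic subgroups of $A_5$ are conjugate, so the action on $B(A_5)^\times$ is trivial. Therefore $B^\Delta_\circ(A_5,A_5)\cong B(A_5)^\times\times C_2^3$.

## References

- **[Ba]** J. Barsotti, *Orthogonal units of the double Burnside ring*, arXiv:1901.06745.
- **[BG]** D. Blessenohl, W. Gaschütz, *Über normale Schunck- und Fittingklassen*, Math. Z. 118 (1970), 1–8.
- **[BD]** R. Boltje, S. Danz, *A ghost ring for the left-free double Burnside ring and an application to fusion systems*, Adv. Math. 229 (2012), 1688–1733.
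- **[BK]** R. Boltje, B. Külshammer, *Central idempotents of the bifree and left-free double Burnside ring*, arXiv:1208.2940.
- **[BP]** R. Boltje, P. Perepelitsky, *Orthogonal units of the bifree double Burnside ring*, J. Pure Appl. Algebra 219 (2015), 47–58; arXiv:1306.2622.
- **[BP2]** R. Boltje, P. Perepelitsky, *$p$-permutation equivalences between blocks of group algebras*, J. Algebra 664 (2025), 815–887.
- **[Bo]** S. Bouc, *A functorial presentation of units of Burnside rings*, arXiv:2008.12175.
- **[tD]** T. tom Dieck, *Transformation Groups and Representation Theory*, Lecture Notes in Math. 766, Springer, 1979.
- **[Gl]** D. Gluck, *Idempotent formula for the Burnside algebra with applications to the $p$-subgroup simplicial complex*, Illinois J. Math. 25 (1981), 63–67.
- **[Hu]** B. Huppert, *Endliche Gruppen I*, Springer, 1967.
- **[Y1]** T. Yoshida, *Idempotents of Burnside rings and Dress induction theorem*, J. Algebra 80 (1983), 90–105.
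- **[Y2]** T. Yoshida, *On the unit groups of Burnside rings*, J. Math. Soc. Japan 42 (1990), 31–64.
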